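# Image restoration at the Shannon limit with the chiral Potts spin-glass on a lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the image restoration (IR) scheme of Carlucci and Inoue, in which a picture with $q$ gray levels is sent through a Gaussian channel with parity checks and is decoded by a chiral Potts spin-glass. They solved it by the replica method for $q=3$ and infinite-range interactions. We treat the nearest-neighbor model rigorously, in every dimension $d\ge2$, for large $q$. If $\mu$ and $\lambda$ are the signal-to-noise ratios of the pixels and of the checks, the optimal overlap passes from nearly 0 to nearly 1 at the Shannon limit $\mu+d\lambda=2\ln q$. For $d\ge3$ the passage is a true discontinuity. When $\lambda$ is of order $\ln q$, the overlap jumps from at most $q^{-c}$ to at least $1-q^{-c}$ at a single point, within $q^{-c}$ of that limit. Checks of strength $C\sqrt{\ln q\,\ln\ln q}$ already produce a jump, whereas checks of strength $o(\sqrt{\ln q})$ leave a smooth limiting curve. Without the pixel channel, we obtain a first-order transition on the Nishimori line of the Potts gauge glass.

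## Introduction

The Bayesian recovery of a corrupted picture is a problem about a spin system in a random field [1], and the decoding of parity checks is a problem about a spin glass [2]. Nishimori and Wong [3] combined the two for black and white pictures. Carlucci and Inoue [4] extended the scheme to gray levels by means of the chiral Potts glass, or Potts gauge glass, of Nishimori and Stephen [5]. They computed the overlap of the infinite-range three-state model under the replica-symmetric ansatz, and their simulations showed a large gain from the glassy term. Optimal decoding takes place on the Nishimori line [6].

The infinite-range problem is by now well understood, partly under the name of group synchronization. Perry *et al.* [7] predicted discontinuous transitions, and Yang, Wee and Fan [8] proved the replica formula for the mutual information. Very recently Nishimori [9] analyzed the phase diagram of the Gaussian Potts gauge glass with replica symmetry breaking, including the jump of the magnetization for $q>4$.

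Much less is known on a lattice. Abbe *et al.* [10] proved that recovery is possible at weak noise and impossible at strong noise, and Garban and Spencer [11] proved long-range order for continuous symmetries. El Alaoui [12] gave an efficient binary decoder that works up to the threshold with a little side information, without locating that threshold. Chen, Suh and Goldsmith [13] studied exact recovery over large alphabets, leaving partial recovery open. On the square lattice the threshold is estimated by duality [14] and by other nonrigorous methods [15]. To our knowledge, the threshold of the lattice model of Ref. [4] has not been located, nor has the order of its transition been established.

Here we do both for large $q$, the second in $d\ge3$. The pure Potts model is known to have a first-order transition at large $q$ [16], but our model is not a weak perturbation of it: the largest noise term on an edge is at least as large as the signal. Moreover, the Peierls arguments of Ding and Zhuang [18] and Chen *et al.* [19] need a symmetry between the phases, which is absent here. We instead compare three nearby channel qualities. We borrow the coarse-graining of Chalker and of Fisher, Fröhlich and Spencer [17], the use of the concentration of the full free energy [18], entropy bounds for randomly indexed processes [20], Shearer's averaging [21], and the area argument of coding theory [22].

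In Sec. I we define the model. In Sec. II we first treat a weak glassy term and then locate the threshold for a strong one. In Sec. III we prove that the overlap jumps.

## I. The model and IR formulation

Let $T=(\mathbb Z/n\mathbb Z)^d$, with $n$ a power of two and $N=n^d$. A site $x$ *owns* itself and the $d$ edges leaving it in the positive directions. For $A\subset T$, let $E(A)$ and $\partial A$ be the sets of edges with two ends and with one end in $A$. Thus $|E(A)|=d|A|-|\partial A|/2$. We put $t=\ln q$. The constants $c,C>0$ depend only on $d$.

A picture is an element $\xi\in\mathbb Z_q^T$, and $\xi_e=\xi_x-\xi_y$ for an edge $e=(x,y)$. The index $a$ runs over sites and edges. In Ref. [4] all powers of $e^{2\pi i\xi_a/q}$ are transmitted, with amplitudes $\tau_0,J_0$ and noise variances $\tau^2,J^2$ on sites and edges. A unitary Fourier transform turns the output into

$$Y_a(\xi_a+k)=\sqrt{\lambda_a}\,\mathbf 1_{k=0}+g_a(k),\qquad k\in\mathbb Z_q. \tag{1}$$

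The $g_a(k)$ are independent standard Gaussian variables. On sites $\lambda_a=\mu=q\tau_0^2/\tau^2$, and on edges $\lambda_a=\lambda=qJ_0^2/J^2$.

The overlap of a restoration rule is the mean fraction of pixels that it restores correctly. Let $M_n$ be the largest overlap for a uniformly random picture. It is attained by choosing the most probable value of each pixel, with ties broken at random. By gauge covariance this rule has the same overlap on every picture. Hence $M_n$ *is also the best overlap that can be guaranteed for all pictures*. Other sources are treated in Sec. II C.

Let $\sigma$ be a sample from the posterior and let $\varphi=\sigma-\xi$. Given the noise, $\varphi$ has the law $W(\varphi)/Z$, where

$$W(\varphi)=\prod_a w_a(\varphi_a),\qquad w_a(k)=e^{-J_a}L_a(k),$$

$$L_a(k)=\exp\Big[\sqrt{\lambda_a}\,g_a(k)-\tfrac12\lambda_a+\lambda_a\mathbf 1_{k=0}\Big],\qquad J_a=\tfrac12\lambda_a+\sqrt{\lambda_a}\,g_a(0). \tag{2}$$

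This is the chiral Potts Gibbs measure of Ref. [4], with no smoothing term and with couplings matched to the channel. Note that $w_a(0)=1$, and that $\mathbb EL_a(k)=1$ for $k\ne0$.

With $H$ denoting Shannon entropy, define the residual entropy and the pixel and link overlaps by

$$s_n=\frac{H(\xi|Y)}N=\frac{\mathbb E\ln Z}N,\qquad m_n=\mathbb P(\varphi_x=0),\qquad Q_n=\mathbb P(\varphi_e=0).$$

If $p$ is the posterior of one pixel, then $m_n=\mathbb E\sum_kp(k)^2$ and $M_n=\mathbb E\max_kp(k)$. Therefore $m_n\le M_n\le\sqrt{m_n}$.

The I-MMSE identity [23] states that, for any source, $\partial I(\xi;Y)/\partial\lambda_a=\frac12\mathbb P(\varphi_a\ne0)$. This probability is a minimal mean square error, so it decreases when any observation is improved. In particular,

$$\partial_\lambda s_n=-\tfrac d2(1-Q_n),\qquad \partial_\mu s_n=-\tfrac12(1-m_n), \tag{3}$$

and $s_n$ is convex in each variable. An observation $Y_a$ carries at most $\lambda_a/2$ nats, also conditionally on the others. This gives Shannon's bound

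$$s_n\ge\Delta_+=\max(\Delta,0),\qquad \Delta=t-\tfrac12(\mu+d\lambda). \tag{4}$$

It also shows, on cutting $T$ into large cubes, that $s=\lim_n s_n$ exists. By convexity, $Q_n$ converges wherever $s$ is differentiable in $\lambda$.

## II. Large-$q$ solution on the lattice

### A. Weak glassy term

We begin with checks that are absent or weak. Let $\Phi$ be the standard normal distribution function.

**Proposition.** *If $q\to\infty$ with $\lambda=o(\sqrt t)$ and $\mu=2t+y\sqrt{8t}$, then $m_n\to\Phi(y)$, uniformly in $n$.*

*Proof.* Up to an error $d\lambda/2$, $s_n$ equals the one-pixel entropy $\mathbb E\ln\big[1+e^{-J_x}\sum_{k\ne0}L_x(k)\big]$. By Jensen's inequality this is at most $\ln2+\mathbb E(t-J_x)_+$.

For a lower bound, keep only the largest $L_x(k)$. Since $\mathbb E\max_{k\ne0}g_x(k)=\sqrt{2t}-o(1)$, Jensen's inequality gives $\mathbb E(t-J_x)_+-o(\sqrt t)$.

Hence $s_n/\sqrt{2t}\to\mathbb E(-y-g)_+$, with $g$ standard Gaussian. These functions are convex in $y$, so their derivatives converge. By (3) this reads $1-m_n\to1-\Phi(y)$. ∎

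Restoration thus improves gradually, over a range of $\mu$ of order $\sqrt t$.

We now switch on a stronger glassy term. For $0\le\mu<2t$, put

$$\lambda_0=\frac{2t-\mu}d,\qquad z=\Big(\frac{\lambda_0}{\sqrt t}\Big)^{1/\nu},\qquad \nu=\begin{cases}1/2,&d\ge3,\\ 3/2,&d=2.\end{cases}$$

For the rest of the paper we assume

$$q\ge q_0,\qquad z\ge C_0\ln t,\qquad\text{and we set}\qquad \varepsilon=e^{-c_0z}. \tag{5}$$

Here $c_0$ is small and $C_0,q_0$ are large, all depending only on $d$. In particular $\varepsilon\le t^{-4}$ and $z\le\lambda_0\le t$. When $\lambda_0$ is a fixed fraction of $t$, the error $\varepsilon$ is a negative power of $q$ for $d\ge3$, and is $\exp[-\text{const}\,(\ln q)^{1/3}]$ for $d=2$. From now on, $o(1)$ and $o(N)$ refer to $n\to\infty$.

### B. Regions that depend on the disorder

We shall evaluate partition functions on regions selected by $\varphi$. The first lemma bounds the price of such a selection.

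**Lemma 1.** *Let $\Pi$ be a finitely valued random variable, which may depend on the noise in any way.*

*(i) If $\Theta_\pi\ge0$ and $\mathbb E\Theta_\pi\le1$ for every $\pi$, then $\mathbb E\ln\Theta_\Pi\le H(\Pi)$.*

*(ii) If $\mathbb Ee^{\theta X_\pi}\le e^{\theta^2v_\pi/2}$ for all $\pi$ and $\theta>0$, then $\mathbb EX_\Pi\le\sqrt{2H(\Pi)\,\mathbb Ev_\Pi}$.*

*(iii) If $\Pi$ is a function of $\varphi$, and $Z[\pi]$ is the part of $Z$ with $\Pi=\pi$, then $\mathbb E\ln Z\le H(\Pi)+\mathbb E\ln Z[\Pi]$.*

*Proof.* Let $p$ be the law of $\Pi$. Then $\mathbb E\ln[p(\Pi)\Theta_\Pi]\le\ln\sum_\pi p(\pi)\mathbb E\Theta_\pi\le0$, which is (i). For (ii), apply (i) to $\exp(\theta X_\pi-\theta^2v_\pi/2)$ and optimize over $\theta$. For (iii), note that $-\mathbb E\ln(Z[\Pi]/Z)=H(\Pi|g)$. ∎

Write $G(b)=\ln(e+1/b)$. By subadditivity and concavity of entropy, a random subset of a $k$-element set, with mean size at most $yk$, has entropy at most

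$$Ck\min(y,1)\,G(y). \tag{6}$$

Two edges are called adjacent if they lie on a common plaquette. The connected components of an edge set are its *contours*.

Let $g_A$ denote the noise variables owned by the sites of $A$. Consider a function $F$ of the noise whose gradient in the variables owned by any one site has squared length at most $Ct$, and define

$$X_A=\mathbb E[F|g_A]-\mathbb EF.$$

The choice $F=\ln Z$ is allowed, since its squared gradient in $g_a$ is at most $2\lambda_a$.

**Lemma 2.** *Let $A$ and $\Gamma$ be random sets of sites and edges, depending arbitrarily on the noise, with $\partial A\subset\Gamma$ and $\mathbb E|\Gamma|=bN$. Write $G=G(b)$. Then*

$$\mathbb EX_A\le C\sqrt t\,Nb\,G^\nu+o(N). \tag{7}$$

*If $d\ge3$ and every contour of $\Gamma$ has at least $\ell$ edges, then*

$$\mathbb EX_A\le C\sqrt t\,Nb\,\big(1+\ell^{-1/4}G^{1/2}\big)+o(N),\qquad H(\Gamma)\le CNb\,(1+G/\ell). \tag{8}$$

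*Proof.* First take fixed sets $A,A'$. Given $g_{A\cap A'}$, the variables $X_A-X_{A\cap A'}$ and $X_{A'}-X_{A\cap A'}$ are independent and centered. Their squared Lipschitz constants are at most $Ct|A\setminus A'|$ and $Ct|A'\setminus A|$. Gaussian concentration, $\mathbb Ee^{\theta(f-\mathbb Ef)}\le e^{\theta^2\mathrm{Lip}(f)^2/2}$, shows that $X_A-X_{A'}$ satisfies the hypothesis of Lemma 1(ii) with $v=Ct|A\triangle A'|$.

For $\rho=1,2,4,\dots,n$, tile $T$ by cubes of side $\rho$. Let $A_\rho$ be the union of the cubes at least half filled by $A$. Mark a pair of adjacent cubes if exactly one of them lies in $A_\rho$. In any box $K$ with sides at most $2\rho$,

$$\min(|K\cap A|,|K\setminus A|)\le C\rho\,|\partial A\cap E(K)|.$$

Indeed, if all pairs of sites of $K$ are joined by coordinate paths, each edge is used at most $C\rho|K|$ times. Applied to single cubes, this inequality gives $|A\triangle A_\rho|\le C\rho|\Gamma|$. Applied to marked pairs, it shows that each contains an edge of $\Gamma$, and that there are at most $C\rho^{1-d}|\Gamma|$ of them.

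The marked pairs and one more bit determine $A_\rho$. With (6) we obtain

$$H(A_\rho)\le\ln2+CN\rho^{-d}\min(b\rho,1)\,G,\qquad \mathbb E|A_\rho\triangle A_{2\rho}|\le CN\min(b\rho,1). \tag{9}$$

Write $X_A=X_{A_n}+\sum_{\rho<n}(X_{A_\rho}-X_{A_{2\rho}})$ and apply Lemma 1(ii) to each term. The first term and the terms $\ln2$ contribute $O(\sqrt{tN}\ln n)$. The rest is at most

$$C\sqrt{tG}\,N\sum_\rho\rho^{-d/2}\min(b\rho,1).$$

The sum is at most $Cb$ for $d\ge3$, and at most $CbG$ for $d=2$. This proves (7).

For (8) we encode the marked pairs more economically. Choose a root edge in each contour. By (6), the set of roots has entropy at most $CNb(G+\ln\ell)/\ell$. Choose an edge of $\Gamma$ in each marked pair, and list these edges in the order of a depth-first tour of their contour, starting at its root. The successive displacements $u$ have total length at most $C|\Gamma|$.

A prefix code records a displacement, together with the marked pair it represents, in $C\ln(2+|u|)$ nats. It ends each list in $C$ nats. Since $\ln(2+|u|)\le\ln(2+\rho^{d-1})+|u|\rho^{1-d}$, the lists cost at most $C|\Gamma|[\rho^{1-d}\ln2\rho+1/\ell]$. Listing all edges of $\Gamma$ in the same way proves the bound on $H(\Gamma)$. Combining the new estimate with (9),

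$$H(A_\rho)\le\ln2+CNb\big[\rho^{1-d}\ln2\rho+\min(\rho^{1-d},1/\ell)(G+\ln\ell)\big].$$

Now repeat the summation over $\rho$. For $d\ge3$ we have $\sum_\rho(\rho^{2-d}\ln2\rho)^{1/2}\le C$ and $\sum_\rho\min(\rho^{2-d},\rho/\ell)^{1/2}\le C\ell^{-1/4}$, which gives (8). ∎

### C. The threshold

Call *clusters* the connected components of the graph of edges with $\varphi_e=0$. Let $A$ be the set of one-site clusters with $\varphi_x\ne0$, and call all other clusters *proper*. A proper cluster is *shifted* if $\varphi\ne0$ on it. Let $S$ be the union of the shifted clusters, and let $\Gamma_0$ be the union of the boundaries of the proper clusters. Put $b_0=\mathbb E|\Gamma_0|/N$ and $v=\mathbb E|S|/N$.

We use an elementary isoperimetric fact. For large $n$, if a set and its complement both have at least two sites, its boundary has at least $4d-2$ edges. For such a set $K$, and for $|\Delta|\le d$,

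$$t=\tfrac12\mu+\tfrac12d\lambda+\Delta\le\tfrac14\mu|K|+\big(\tfrac16\lambda+1\big)|\partial K|. \tag{10}$$

In a family of disjoint sets with at least two sites each, at most one has too small a complement.

**Lemma 3.** *Let $|\lambda-\lambda_0|\le1$, and allow $\mu\ge0$ to differ from $2t-d\lambda_0$ by at most $d$. Then*

$$(s_n-\Delta_+)+b_0+\mu v\le\varepsilon+o(1).$$

*Proof.* Let $\Pi$ record $\Gamma_0$ and, for each component of the lattice with $\Gamma_0$ removed, whether it lies in $A$, in $S$, or in neither. There are at most $1+|\Gamma_0|$ components. Hence $H(\Pi)\le CNb_0G+O(1)$, where $G=G(b_0)$.

The value of $\Pi$ determines the set $D=\{a:\varphi_a\ne0\}$. It is compatible with at most $q^{|A|+j}$ configurations, where $j$ is the number of shifted clusters. By (2),

$$Z[\pi]=\Theta_\pi\,q^{|A|+j}\exp\Big(-\sum_{a\in D}J_a\Big),\qquad\mathbb E\Theta_\pi\le1.$$

The set $D$ contains $|A|+|S|$ sites and $d|A|+\frac12\sum_K|\partial K|$ edges, where $K$ runs over the proper clusters. Applying (10) to the shifted clusters,

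$$(|A|+j)t-\tfrac12\sum_{a\in D}\lambda_a=\Delta|A|+jt-\tfrac12\mu|S|-\tfrac14\lambda\sum_K|\partial K|\le\Delta_+N+t-\tfrac14\mu|S|-c\lambda_0|\Gamma_0|.$$

It remains to bound the mean of $-\sum_{a\in D}\sqrt{\lambda_a}\,g_a(0)$. We split it into three parts.

- The indices owned by $A$ all belong to $D$. They give $X_A$ for the linear function $F=-\sum_a\sqrt{\lambda_a}\,g_a(0)$, so (7) applies.
- The other edges of $D$ lie in $\Gamma_0$. By Lemma 1(ii) they give at most $\sqrt{2\lambda Nb_0H(\Pi)}$.
- The sites of $S$ give at most $\sqrt{2\mu NvH(\Pi)}\le\mu Nv/8+4H(\Pi)$.

Lemma 1(i) and (iii) now yield

$$(s_n-\Delta_+)+c\lambda_0b_0+\tfrac18\mu v\le Cb_0\big(G+\sqrt t\,G^\nu\big)+o(1).$$

Recall that $z\le\lambda_0=\sqrt t\,z^\nu$. If $G\le c'z$ with $c'$ small, the main term on the right is at most $c\lambda_0b_0/2$. Otherwise $b_0\le2e^{-G}$, and that term is at most $C\sqrt t\,e^{-c'z/2}$. In both cases the claim follows from (4) and (5). ∎

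Shannon's bound (4) is therefore saturated up to $\varepsilon$, and this fixes the overlap on both sides of $\lambda_0$.

**Theorem 1.** *Let $d\ge2$, assume (5), and let $0<w\le1$.*

*(a) If $\lambda\le\lambda_0-w$, then $Q_n$ and $M_n^2$ are at most $\varepsilon/w+o(1)$. More generally, for any source of entropy at least $N(t-\theta)$, every rule has squared overlap at most $(\varepsilon+\theta)/w+o(1)$.*

*(b) If $\lambda\ge\lambda_0+w$, then $Q_n\ge1-\varepsilon/w-o(1)$. If also $\mu\ge dw$, then $M_n\ge1-\varepsilon/w-o(1)$, and this overlap is achieved on every picture.*

*Proof.* By monotonicity we may take $\lambda=\lambda_0\mp w$. On the line $\Delta=0$, Lemma 3 gives $s_n\le\varepsilon+o(1)$.

For (b), $s_n$ is nonnegative and convex. Integrating (3) from $(\lambda_0,\mu)$ to $(\lambda_0+w,\mu)$ gives $\frac12dw(1-Q_n)\le\varepsilon+o(1)$. Integrating from $(\lambda_0+w,\mu-dw)$ to the same point gives the same bound for $1-m_n$.

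For (a), put $\kappa=\frac12(\mu+d\lambda)-I(\xi;Y)/N$. For any source, $\kappa$ is nonnegative and convex in each variable. Its derivatives in $\lambda$ and $\mu$ are $d/2$ times the mean link overlap and $1/2$ times the mean pixel overlap.

The conditional entropy under the source is at most the mean logarithmic loss of the uniform-prior posterior. That loss equals $Ns_n$ for every picture. Hence $\kappa\le\theta+\varepsilon+o(1)$ when $\Delta=0$. Integrating from $(\lambda_0-w,\mu)$ to that line, in either variable, bounds both mean overlaps by $(\varepsilon+\theta)/w+o(1)$. The best restoration overlap is at most the square root of the mean pixel overlap. ∎

Part (a) covers the Potts source $P(\xi)\propto\exp(\beta_s\sum_e\mathbf 1_{\xi_e=0})$, the lattice version of the source in Ref. [4]. Let $f(\beta_s)$ be the logarithm of its partition function divided by $q^N$. An edge set $\omega$ on the torus has rank at least $|\omega|/d-1$. The random-cluster expansion therefore gives

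$$0\le f(\beta)=\ln\sum_\omega(e^\beta-1)^{|\omega|}q^{-\operatorname{rank}\omega}\le t+dNe^\beta q^{-1/d}.$$

By convexity, the entropy deficit $\beta_sf'(\beta_s)-f(\beta_s)$ is at most $\beta_sf(\beta_s+1)$. We may thus take $\theta=d\beta_se^{\beta_s+1}q^{-1/d}+o(1)$. This is a negative power of $q$ whenever $\beta_s/t$ stays below $1/d$, which is the ordering point of the source at large $q$ [16].

## III. The jump in three and more dimensions

Theorem 1 leaves a narrow window around $\lambda_0$. For $d\ge3$ the window shrinks to a point. Put $\delta=\varepsilon^{1/4}\le1/t$.

**Theorem 2.** *Let $d\ge3$, assume (5), and let $\mu=0$ or $\mu\ge\delta$. There is $\lambda_c$ with $|\lambda_c-\lambda_0|\le\delta^3$ such that*

$$\limsup_nQ_n\le\delta\quad(\lambda<\lambda_c),\qquad\liminf_nQ_n\ge1-\delta\quad(\lambda>\lambda_c).$$

*In particular, $\partial_\lambda s$ jumps at $\lambda_c$ by at least $\frac d2(1-2\delta)$. If $\mu\ge\delta$, then also*

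$$\limsup_nM_n\le2\sqrt\delta\quad(\lambda<\lambda_c),\qquad\liminf_nM_n\ge1-2\delta\quad(\lambda>\lambda_c).$$

We shall suppose that the overlap takes intermediate values on an interval. We then cut a typical configuration along its large interfaces. The unrestored part is compared with a slightly worse channel, and the restored part with a slightly better one.

### A. Free and pinned regions

Let $Z^{\rm f}_A$ be the partition function of the sites in $A$, using only the weights on $A\cup E(A)$. Let $Z^{\rm p}_U$ be the sum of $W(\varphi)$ over the configurations that vanish outside $U$. In the next lemma, $X$ refers to $F=\ln Z$.

**Lemma 4.** *(a) For each $A\subset T$ there is $\Theta_A\ge0$ with $\mathbb E\Theta_A\le1$ such that*

$$\ln Z^{\rm f}_A\le s_n|A|+\big(\tfrac14+\tfrac12Q_n\big)\lambda|\partial A|+X_A+\sqrt\lambda\,{\sum}'g_e(0)+\ln\Theta_A.$$

*The primed sum runs over the edges of $\partial A$ owned by $A$.*

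*(b) If $O\subset T$, the set $P$ contains all endpoints of $\partial O$, and $U=O\setminus P$, then*

$$\ln Z^{\rm p}_U\le s_n|O|+H(\xi_P|Y)+X_O.$$

*Proof.* (a) Order all indices, and let $\iota_a\le\lambda_a/2$ be the information in $Y_a$ given the earlier observations. The observations are independent given $\xi$, so omitting earlier ones increases this information. Since $\mathbb E\ln Z^{\rm f}_A$ is the entropy of $\xi_A$ given the observations on $A\cup E(A)$,

$$\mathbb E\ln Z^{\rm f}_A\le\Delta|A|+\tfrac14\lambda|\partial A|+\sum_{a\in A\cup E(A)}\big(\tfrac12\lambda_a-\iota_a\big).$$

The summands are nonnegative, and their sum over all indices is $N(s_n-\Delta)$. The translates of $A\cup E(A)$ cover each index with frequency at most $|A|/N$. Averaging over them,

$$\mathbb E\ln Z^{\rm f}_A\le s_n|A|+\tfrac14\lambda|\partial A|. \tag{11}$$

Next write $Z=Z^{\rm f}_AZ^{\rm f}_{T\setminus A}\exp(-\sum_{e\in\partial A}J_e)\,\mathcal L$. Here $\mathcal L$ is the conditional density of $Y_{\partial A}$ given the other observations, relative to pure noise. Hence $\mathbb E\mathcal L^{-1}=1$. Raising the strength on $\partial A$ from 0 to $\lambda$, the I-MMSE identity and monotonicity give

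$$\mathbb E\ln\mathcal L=\tfrac12\lambda|\partial A|-I(\xi;Y_{\partial A}|\text{others})\le\tfrac12\lambda Q_n|\partial A|.$$

The factor $Z^{\rm f}_A$ is a function of $g_A$, while $Z^{\rm f}_{T\setminus A}$ is independent of it. Take logarithms, condition on $g_A$ and subtract the mean. This gives

$$\ln Z^{\rm f}_A=\mathbb E\ln Z^{\rm f}_A+\mathbb E\ln\mathcal L+X_A+\sqrt\lambda\,{\sum}'g_e(0)-\mathbb E[\ln\mathcal L|g_A].$$

Take $\Theta_A=\exp(-\mathbb E[\ln\mathcal L|g_A])$. Jensen's inequality and (11) complete the proof of (a).

(b) Order the sites. By the chain rule,

$$\mathbb E\ln Z^{\rm p}_U=H(\xi_U|Y,\xi_{T\setminus U})\le\sum_{x\in U}H(\xi_x|Y,\xi_{<x}).$$

Averaging over translates bounds the left side by $s_n|U|\le s_n|O|$.

Let $V=T\setminus(O\cup P)$. No edge joins $U$ to $V$, so $Z\ge Z^{\rm p}_{U\cup V}=Z^{\rm p}_UZ^{\rm p}_V$. The first factor is a function of $g_O$ and the second is independent of it. Conditioning on $g_O$,

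$$\ln Z^{\rm p}_U\le X_O+\mathbb E\ln Z-\mathbb E\ln Z^{\rm p}_V=X_O+H(\xi_P|Y)+\mathbb E\ln Z^{\rm p}_U,$$

which proves (b). ∎

### B. Erasing the small contours

We assign to each site an integer label $\chi_x\in\{0,\dots,q\}$.

- If $\mu>0$, put $\chi_x=0$ when $\varphi_x=0$, and $\chi_x=q$ otherwise.
- If $\mu=0$, put $\chi_x=\varphi_x\in\{0,\dots,q-1\}$ when some neighbor has the same value of $\varphi$, and $\chi_x=q$ otherwise.

Let $\Gamma_1$ be the set of edges across which $\chi$ changes. These edges have $\varphi_e\ne0$, and $\Gamma_1\subset\Gamma_0$.

The diameter of a contour is the sup-norm diameter of its endpoints. It is at most the number of its edges. Fix $\ell$, take $n$ large, and let $\Gamma=\Gamma_\ell$ be the union of the contours of $\Gamma_1$ with diameter at least $\ell$. Let $P$ be the set of endpoints of $\Gamma$, and put $b_\ell=\mathbb E|\Gamma_\ell|/N$.

Consider a contour $\gamma$ of $\Gamma_1$ with diameter less than $\ell$. On any plaquette, all edges of $\Gamma_1$ belong to the same contour. The gradient of $\chi$ restricted to $\gamma$ is therefore curl-free. It is the gradient of an integer function $f_\gamma$ supported in the bounding box of $\gamma$. Every coordinate line through the support meets $\gamma$, so the support has at most $|\gamma|\operatorname{diam}\gamma$ sites.

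The function $f_\gamma$ is constant on the endpoints of any other contour. For a contour of $\Gamma$ this constant is zero, because such a contour does not fit into the box. Thus

$$\bar\chi=\chi-\sum_{\operatorname{diam}\gamma<\ell}f_\gamma$$

changes exactly across $\Gamma$, and agrees with $\chi$ on $P$. The erased set $\mathcal E=\{\bar\chi\ne\chi\}$ has mean density

$$u_\ell\le\sum_{i\ge0:\,2^i<\ell}2^{i+1}b_{2^i}. \tag{12}$$

Call *regions* the components of the lattice with $\Gamma$ removed. Let $O=\{x:0\le\bar\chi_x<q\}$, $B=T\setminus O$ and $U=O\setminus P$. Both $O$ and $B$ are unions of regions, and every edge of $\Gamma$ has an end in $O$.

If $\mu>0$, then $\bar\chi$ is a multiple of $q$, so it vanishes on $O$. We then put $j=0$. If $\mu=0$, let $j$ be the number of regions in $O$. Each of them has at least two sites, since a one-site region lies in $P$ and must have label $q$. Using (10) when $\mu=0$, we find in both cases

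$$jt+\tfrac14\lambda|\partial B|-\tfrac12\lambda|\Gamma|=jt-\tfrac14\lambda\sum_{\text{regions }R\subset O}|\partial R|\le t-c\lambda_0|\Gamma|. \tag{13}$$

This is the surface tension.

Let $i_B$ count the edges of $E(B)$ with $\varphi_e=0$. Let $i_O$ count the edges of $E(O)\setminus\Gamma$ with $\varphi_e\ne0$. Each such edge touches $\mathcal E$, unless $\mu>0$ and it lies in a shifted cluster. For $|\lambda-\lambda_0|\le1$, Lemma 3 and the assumption on $\mu$ give

$$\mathbb E(i_B+i_O)\le CN(u_\ell+\delta^3)+o(N). \tag{14}$$

### C. Comparison of three channels

**Lemma 5.** *Let $\lambda_1=\lambda-\eta$ and $\lambda_2=\lambda+\eta$ lie within 1 of $\lambda_0$, with $\eta>0$. Suppose that $Q_n(\lambda_1)\le\delta+o(1)$ and $Q_n(\lambda_2)\ge1-\delta-o(1)$. Then for every fixed $\ell\ge t$,*

$$s(\lambda)+c\lambda_0b_\ell\le\max\big\{s(\lambda_1)-\tfrac12d\eta,\ s(\lambda_2)\big\}+C\eta(u_\ell+\delta^3)+\varepsilon e^{-\sqrt\ell}+o(1),$$

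*where $b_\ell$ and $u_\ell$ are evaluated at $\lambda$.*

*Proof.* Keep the site noise fixed, and couple the edge noises by

$$\sqrt\lambda\,g=\sqrt{\lambda_1}\,g^{(1)}+\sqrt\eta\,g',\qquad\sqrt{\lambda_2}\,g^{(2)}=\sqrt\lambda\,g+\sqrt\eta\,g''.$$

Here $g^{(1)},g',g''$ are independent standard Gaussian arrays. The configuration $\varphi$ is sampled at $\lambda$, independently of $g''$. Primes denote the quantities (2) with strength $\eta$. Then $w_e=w^{(1)}_ew'_e$ and $w^{(2)}_e=w_ew''_e$.

Take $\Pi=(\Gamma,B,i_B,i_O)$, and write $b=b_\ell$ and $G=G(b)$. There are at most $1+|\Gamma|$ regions, so (8) gives

$$H(\Pi)\le CNb(1+G/\ell)+o(N). \tag{15}$$

*Factorization.* Put $\psi=\varphi-\bar\chi$ modulo $q$ on $O$, and $\psi=0$ on $B$. Then $\psi$ vanishes outside $U$. Given $\Pi$, the configuration $\varphi$ is determined by its restriction to $B$, by $\psi$, and by at most $q^j$ choices of labels.

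The weights of $\varphi$ on $O\cup(E(O)\setminus\Gamma)$ multiply to $W(\psi)$. For the site weights this holds because either the labels in $O$ vanish or $\mu=0$. Consequently

$$Z[\pi]=\sum_{\varphi:\,\Pi=\pi}W(\psi)\prod_{a\in B\cup E(B)}w^{(1)}_a(\varphi_a)\prod_{e\in E(B)}w'_e(\varphi_e)\prod_{e\in\Gamma}w_e(\varphi_e).$$

*Improving the channel in $O$.* Let $\tilde Z[\pi]$ be the same sum with $W(\psi)$ replaced by $W^{(2)}(\psi)=W(\psi)\prod_ew''_e(\psi_e)$. Exactly $i_O$ edges have $\psi_e\ne0$, and for each of them $\mathbb E\ln w''_e(\psi_e)=-\eta$. Since $g''$ is independent of $\Pi$, Jensen's inequality gives

$$\mathbb E\ln Z[\Pi]\le\mathbb E\ln\tilde Z[\Pi]+\eta\,\mathbb Ei_O. \tag{16}$$

*Degrading the channel in $B$.* For fixed $\pi$, write $w'=e^{-J'}L'$ on $E(B)$ and $w=e^{-J}L$ on $\Gamma$. These factors are independent of the others in $\tilde Z[\pi]$. For each admissible $\varphi$, the product of the $L'$ and $L$ has mean $e^{\eta i_B}$. After taking this mean we may drop all restrictions on the sum. It follows that

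$$\tilde Z[\pi]=\Theta_\pi\,q^je^{\eta i_B}\,Z^{\rm f}_B(\lambda_1)\,Z^{\rm p}_U(\lambda_2)\exp\Big(-\sum_{e\in E(B)}J'_e-\sum_{e\in\Gamma}J_e\Big),\qquad\mathbb E\Theta_\pi\le1.$$

*Terms without noise.* Insert Lemma 4(a) at $\lambda_1$ and Lemma 4(b) at $\lambda_2$. The terms in $\ln\tilde Z[\pi]$ that do not involve the noise add up to

$$\begin{aligned}&\big[s_n(\lambda_1)-\tfrac12d\eta\big]|B|+s_n(\lambda_2)|O|+\eta i_B+\big[jt+\tfrac14\lambda|\partial B|-\tfrac12\lambda|\Gamma|\big]\\&\qquad+\tfrac12\lambda_1Q_n(\lambda_1)|\partial B|+H_{\lambda_2}(\xi_P|Y).\end{aligned} \tag{17}$$

The second bracket is bounded by (13).

The set $P$ has at most $2|\Gamma|$ sites and at most $|\Gamma|/\ell$ connected components. Describe $\xi_P$ by one value in each component and by the differences along a spanning forest. Fano's inequality then gives

$$H_{\lambda_2}(\xi_P|Y)\le t|\Gamma|/\ell+2|\Gamma|\big[\ln2+(1-Q_n(\lambda_2))t\big].$$

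Since $\ell\ge t$ and $\delta t\le1$, the last line of (17) is at most $C|\Gamma|+o(N)$.

*Terms with noise.* The remaining terms are of three kinds.

- The logarithms of $\Theta_\Pi$ and $\Theta_B$ have mean at most $H(\Pi)$ each.
- The terms $X_B$ and $X_O$ are bounded by (8). So is the sum of $-\sqrt\eta\,g'_e(0)$ over the edges owned by $B$, which is $X_B$ for a linear function.
- The other Gaussian sums run over subsets of $\Gamma$ determined by $\Pi$. By Lemma 1(ii), their means are at most $\sqrt{CtNbH(\Pi)}$.

Combine these bounds with Lemma 1(iii) and (13)–(17). We obtain the asserted inequality, with $\varepsilon e^{-\sqrt\ell}$ replaced by

$$Cb\big(\sqrt t+G/\ell+\ell^{-1/4}\sqrt{tG}\big).$$

Recall that $\sqrt{tz}=\lambda_0\ge z$ and that $z$ is large. If $G\le c'z\sqrt\ell$ with $c'$ small, this error is at most $c\lambda_0b/2$ and is absorbed on the left. Otherwise $b\le2e^{-G}$, and the error is at most $C\sqrt t\,e^{-c'z\sqrt\ell/2}$. This is below $\varepsilon e^{-\sqrt\ell}$, because $\ell\ge t$. ∎

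### D. Proof of Theorem 2

Define

$$\lambda_-=\sup\{\lambda:\limsup_n Q_n\le\delta\},\qquad\lambda_+=\inf\{\lambda:\liminf_n Q_n\ge1-\delta\}.$$

Theorem 1 with $w=\delta^3$ gives $\lambda_0-\delta^3\le\lambda_-\le\lambda_+\le\lambda_0+\delta^3$.

Suppose that $\eta=\lambda_+-\lambda_->0$, and let $\lambda$ be the midpoint of this interval. Then Lemma 5 applies. The limiting link overlap lies between $\delta$ and $1-\delta$ almost everywhere on $(\lambda_-,\lambda_+)$. By (3), both entries of the maximum in Lemma 5 are at most $s(\lambda)-d\eta\delta/4$. Hence, for every fixed $\ell\ge t$,

$$\tfrac14d\eta\delta+c\lambda_0b_\ell\le C\eta(u_\ell+\delta^3)+\varepsilon e^{-\sqrt\ell}+o(1). \tag{18}$$

We use (18) twice. First, $u_\ell\le1$ gives $b_\ell\le C\eta+\varepsilon e^{-\sqrt\ell}+o(1)$ for $\ell\ge t$. For $\ell<t$, Lemma 3 gives $b_\ell\le\varepsilon+o(1)$. Substituting both bounds in (12),

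$$u_\ell\le C(t\varepsilon+\ell\eta)+o(1).$$

Second, choose $\ell=\lceil\eta^{-1/2}\rceil$. This is at least $t$, since $\eta\le2\delta^3\le2t^{-3}$. For this choice $u_\ell\le C\delta^{3/2}+o(1)$ and $\varepsilon e^{-\sqrt\ell}\le C\varepsilon\eta$. Letting $n\to\infty$ in (18) and dividing by $\eta$, we get

$$\delta\le C\delta^{3/2}.$$

This is false for large $q$. Therefore $\lambda_-=\lambda_+$, and we call this value $\lambda_c$.

Finally, let $\mu\ge\delta$ and let $e$ be an edge at $x$. If $\varphi_x=0$ and $\varphi_e\ne0$, then $e\in\Gamma_0$. If $\varphi_e=0$ and $\varphi_x\ne0$, then $x\in S$. For $|\lambda-\lambda_0|\le1$, Lemma 3 thus gives $|m_n-Q_n|\le b_0+v\le\delta+o(1)$. The claims about $M_n$ follow from $m_n\le M_n\le\sqrt{m_n}$ and monotonicity in $\lambda$. ∎

## Conclusions

We have determined the optimal restoration quality of the nearest-neighbor chiral Potts scheme for many gray levels. Its threshold is the Shannon limit $\mu+d\lambda=2\ln q$, although every check involves only two adjacent pixels. For $d\ge3$ the glassy term turns a gradual improvement into a first-order transition. By the Proposition and Theorem 2, the strength needed for this all-or-nothing behavior is of order $\sqrt{\ln q}$, up to a factor $\sqrt{\ln\ln q}$.

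Carlucci and Inoue asked how the hyper-parameters can be chosen without access to the original picture. In the present regime it suffices to match the couplings to the channel and to omit the smoothing term. Above the threshold this choice restores almost all pixels of every picture. Below it, no rule restores an appreciable fraction of a picture from the disordered Potts sources of Sec. II C.

Several questions remain open. Our constant $q_0$ is not explicit, so the cases $q=3$ and $q=8$ simulated in Ref. [4] are not covered. The jump is proved for the uniform source, or equivalently for the worst-case overlap. For the Potts source we prove only Theorem 1. Theorem 2 omits the small interval $0<\mu<\delta$, and for $\mu=0$ it concerns the link overlap and the entropy, not long-range order. In two dimensions we expect the jump to be rounded by the mechanism of Aizenman and Wehr [24], and the true width of the window is unknown.
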